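\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CW}{\mathcal W}
\newcommand{\se}{\mathsf e}
\newcommand{\ff}{\mathsf f}
\newcommand{\vf}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\ot}{\otimes}
\newcommand{\tA}{\widetilde A}
\newcommand{\hb}{\tfrac{ib}{2}}
\newcommand{\Uq}{U_q(\mathfrak{sl}(2,\R))}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Half-twist and R-operator for the modular double]
{Half-twist and diagonalization of the R-operator\\ for the modular double of $\Uq$}
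\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bytsko and Teschner proved that the Clebsch--Gordan maps of the modular double diagonalize its R-operator. We give a short, self-contained proof. A product of three quantum dilogarithms of the generators acts in each representation $\CP_s$ as a reflection times a phase, and its coproduct yields the R-operator. The theorem then follows from a visible symmetry of the Clebsch--Gordan kernel. The proof uses neither completeness nor multiplicity one, and the only integral evaluated is Fresnel's.
\end{abstract}

\maketitle

\section{Introduction}

The modular double of $\Uq$ \cite{F} is the non-compact quantum group behind the fusion and braiding of Liouville theory. Tensor products of its representations $\CP_s$ are governed by two explicit objects, the Clebsch--Gordan maps of Ponsot and Teschner \cite{PT} and Faddeev's R-operator. The link between them is the theorem of Bytsko and Teschner \cite[Theorem~6]{BT}: the Clebsch--Gordan maps diagonalize the braiding, with eigenvalues given by conformal weights.

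The proof in \cite{BT} has two parts. First, an eigenvalue exists because $R$ intertwines the coproduct with its opposite and because each $\CP_{s_3}$ occurs only once in a tensor product. The latter fact is taken from the spectral analysis of the Casimir operator in \cite{PT}. Second, the eigenvalue is found by computing both kernels in momentum space with the $b$-beta integral, and comparing residues at a pole where the contour is pinched. Nidaiev and Teschner \cite{NT} and Derkachov and Faddeev \cite{DF} later shortened the spectral analysis by reducing it to Kashaev's theorem on the length operator \cite{K}. In \cite{NT} the R-operator is also related to the braiding of quantum Teichm\"uller theory.

We replace both parts by two operator identities, modelled on the finite-dimensional theory. There the R-matrix is expressed through the coproduct of a quantum Weyl element, or half-twist \cite{KR,LS,ST}, and this element is a product of three $q$-exponentials \cite{Sa} (see \cite[\S3]{Ta}). For positive representations a quantum Weyl element was constructed by Ip \cite{Ip}, using the ribbon element and branching rules.

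Our observation is that the triple product has a unitary analogue which can be computed directly. In $\CP_s$ it splits into six dilogarithms, and these cancel in pairs by the inversion formula. Its coproduct is then found by one use of the pentagon relation. The remainder of the paper proves the standard facts needed for this and takes care of domains. We assume no result of \cite{BT} or \cite{PT}.

Throughout, $0<b<1$, $q=e^{\pi ib^2}$ and $Q=b+b^{-1}$. The regime $|b|=1$ is covered by Corollary~\ref{strong}.

\section{Definitions and main results}

\subsection{The representations $\CP_s$}
Let $x$ and $p=\frac1{2\pi i}\frac d{dx}$ act on $L^2(\R)$, and let $(\Pi\psi)(x)=\psi(-x)$. For $s\in\R$, the generators $\se=2\sin(\pi b^2)E$, $\ff=2\sin(\pi b^2)F$ and $K$ act in $\CP_s$ by
\begin{equation}\label{gens}
\se_s=e^{\pi b(2x-p+s)}+e^{\pi b(2x+p-s)},\qquad \ff_s=\Pi\,\se_s\Pi,\qquad K=e^{-\pi bp}.
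\end{equation}
In $\CP_{s_2}\ot\CP_{s_1}$ the subscript $2$ refers to the left factor and $1$ to the right one. The coproduct is
\begin{equation}\label{cop}
\De(\se)=\se_2K_1+K_2^{-1}\se_1,\qquad \De(\ff)=\ff_2K_1+K_2^{-1}\ff_1,\qquad \De(p)=p_2+p_1 .
\end{equation}
Sums of unbounded operators are taken on the intersection of their domains. By Lemma~\ref{weyl} below, the sums in \eqref{gens} and \eqref{cop} are self-adjoint.

\subsection{The R-operator}
Let $g=g_b$ be the quantum dilogarithm (\S\ref{special}), and let $P$ exchange the tensor factors. The R-operator and the braiding are
\begin{equation}\label{Rdef}
R=\ka^{-1}\,g(\se_2\ff_1)\,\ka^{-1},\qquad B_{s_2s_1}=PR,\qquad\text{where}\quad \ka=e^{\pi ip_2p_1}.
\end{equation}
If $K=q^H$, then $\ka^{-1}=q^{H\ot H}$, so this is the definition in \cite{BT}.

\subsection{The half-twist}
Define the unitary operators
\[
\ga=e^{\pi ip^2},\qquad A=g(\se)\,\ga,\qquad \tA=g(\ff)\,\ga=\Pi A\Pi,\qquad T=A\tA A .
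\]
Their coproducts are defined by substituting \eqref{cop}. Put
\[
h_s=s^2+\tfrac14Q^2 .
\]

\begin{thm}\label{twist}
{\rm(i)} In $\CP_s$ one has $T=e^{\pi ih_s}\,\Pi$.

{\rm(ii)} In $\CP_{s_2}\ot\CP_{s_1}$ one has $\De(T)=e^{\pi i(h_{s_2}+h_{s_1})}\,R^{-1}(\Pi\ot\Pi)$.
\end{thm}

\subsection{Diagonalization of the R-operator}
Let $C[s_3|s_2,s_1]$ be the Clebsch--Gordan map of \cite{PT,BT}. Its kernel, recalled in Appendix~\ref{app}, is a tempered distribution. Thus it maps the Schwartz space $\CS(\R^2)$ continuously to $\CS'(\R)$. We shall see that $R$ preserves $\CS(\R^2)$.

\begin{thm}[Bytsko--Teschner]\label{main}
For all real $s_1,s_2,s_3$, the following identity holds on $\CS(\R^2)$:
\begin{equation}\label{diag}
C[s_3|s_1,s_2]\;B_{s_2s_1}=e^{-\pi i(h_{s_3}-h_{s_2}-h_{s_1})}\;C[s_3|s_2,s_1].
\end{equation}
\end{thm}

This is an equality of distributional kernels for each value of $s_3$. By continuity it gives the same identity for the unitary operators on $L^2(\R^2)$ into which these maps are assembled in \cite{PT}.

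\begin{rem}
In the preprint version of \cite[Theorem~6]{BT}, $h_s$ is misprinted as $s^2-Q^2/4$. The plus sign appears in Appendix~A of that paper, from which the eigenvalue is computed, and in the later restatement \cite[Appendix~D]{BT2}.
\end{rem}

\subsection{Two consequences}
The intertwining property of $R$ \cite[Theorem~3(i)]{BT}, an input of the original proof, now comes as a by-product.

\begin{cor}\label{inter}
For $X=\se,\ff,K$, the unitary $B_{s_2s_1}$ carries the self-adjoint operator $\De(X)$ of $\CP_{s_2}\ot\CP_{s_1}$ to that of $\CP_{s_1}\ot\CP_{s_2}$.
\end{cor}

\begin{cor}\label{strong}
With $R$ given by formula \eqref{Rfact} below, identity \eqref{diag} holds for every complex $b$ with $\Re b>0$. This includes the strong coupling regime $|b|=1$.
\end{cor}

\section{Preliminaries and auxiliary results}

\subsection{Special functions}\label{special}
For $|\Im z|<Q/2$ put\footnote{This is the function $g_b$ defined through $G_b$ in \cite[\S3.1]{BT}. The integral in \S2.7 of that preprint is printed with the opposite sign.}
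\[
\vf(z)=g(e^{2\pi bz})=\exp\int_{\R+i0}\frac{e^{-2izt}}{4\sinh(bt)\sinh(t/b)}\,\frac{dt}t .
\]
We use the following classical properties \cite{FKV}. The function $\vf$ extends meromorphically to $\mathbb C$, and $|\vf|=1$ on $\R$. Its zeros are $-i(\frac Q2+nb+mb^{-1})$ with integers $n,m\ge0$, the first one being simple, and its poles are the negatives of its zeros. Moreover,
\begin{align}
&\vf(z-\hb)=(1+e^{2\pi bz})\,\vf(z+\hb),\label{fe}\\
&\vf(z)\vf(-z)=c\,e^{\pi iz^2},\qquad c=e^{\pi i(b^2+b^{-2})/12},\label{inv}\\
&\vf(z)\to1\quad\text{as }\Re z\to-\infty,\text{ uniformly in horizontal strips.}\label{asy}
\end{align}

By \eqref{inv}, \eqref{asy} and Cauchy's estimates, all derivatives of $\vf^{\pm1}$ are polynomially bounded on $\R$. The same is true of $e^{\pm\pi iz^2}$ and, since $q\ne-1$, of $(1+qe^{2\pi bz})^{-1}$. Applied to a real affine combination of the $x_j$ and $p_j$, such a function gives a continuous operator on $\CS$, because a metaplectic change of variables turns it into a multiplication operator.

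\subsection{Canonical pairs}
A pair $(X,Y)$ of self-adjoint operators is \emph{canonical} if it is unitarily equivalent to a multiple of $(x,p)$. Real affine combinations of the $x_j,p_j$ with $[X,Y]=\frac i{2\pi}$ are examples. We shall often use the rule
\begin{equation}\label{shift}
e^{2\pi i\theta(p)}\,x\,e^{-2\pi i\theta(p)}=x+\theta'(p).
\end{equation}
The next lemma is well known \cite{W,FKV}. We include a proof for completeness.

\begin{lem}\label{weyl}
Let $(X,Y)$ be canonical, and put $u=e^{2\pi bX}$, $v=e^{2\pi bY}$, $Z=Y-X$.

{\rm(i)} One has $u+v=\vf(Z)\,u\,\vf(Z)^{-1}=\vf(-Z)^{-1}v\,\vf(-Z)$, including domains. On this domain, $u=(1+qe^{2\pi bZ})^{-1}(u+v)$.

{\rm(ii)} $g(u+v)=\vf(X)\vf(Y)$.

{\rm(iii)} $\vf(Y)\vf(X)\vf(Y)^{-1}=\vf(X)\vf(X+Y)$.
\end{lem}

\begin{proof}
(i) Realize $Z$ as multiplication by $z$, with $X=\frac i{2\pi}\frac d{dz}$. Then $u\psi(z)=\psi(z+ib)$ on the Hardy space $H^2$ of the strip $0<\Im z<b$. Also $v=e^{\pi iZ^2}ue^{-\pi iZ^2}$, so $v\psi(z)=qe^{2\pi bz}\psi(z+ib)$.

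As $b<Q/2$, the function $\vf$ has no zeros or poles in the closed strip. By \eqref{inv} and \eqref{asy}, $|1/\vf(z)|\asymp1+|e^{-\pi iz^2}|$ there. Hence $\psi/\vf\in H^2$ if and only if both $\psi$ and $e^{-\pi iz^2}\psi$ lie in $H^2$. So $\vf(Z)u\vf(Z)^{-1}$ and $u+v$ have the same domain. By \eqref{fe}, both send $\psi$ to $(1+qe^{2\pi bz})\psi(z+ib)$. The expression in terms of $v$ follows from \eqref{inv}.

(ii) Put $v'=e^{2\pi b(X+Y)}$. Part (i), for the pairs $(X,X+Y)$ and $(X+Y,Y)$, gives
\[
\vf(Y)(u+v)\vf(Y)^{-1}=u+v'+v=\vf(X)^{-1}(u+v)\vf(X).
\]
So $\vf(X)\vf(Y)$ commutes with $u+v$. For the pair $(x,p)$, the operator $u+v$ has simple spectrum by (i). Therefore $\vf(X)\vf(Y)=G(u+v)$ for a bounded function $G$, and the same $G$ serves for every canonical pair. For the pair $(x-t,p)$ this reads
\[
\vf(x-t)\,\vf(p)=\vf(x-p-t)^{-1}\,G(e^{2\pi bp})\,\vf(x-p-t).
\]
As $t\to+\infty$, the factors containing $t$ tend strongly to $1$. Hence $G=g$.

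(iii) The left side is $g(u+v')$. Apply (ii) to the pair $(X,X+Y)$.
\end{proof}

The two summands of $\se_s$ come from the canonical pair $\big(x-\frac{p-s}2,\,x+\frac{p-s}2\big)$. Hence
\begin{equation}\label{xi}
\se_s=e^{2\pi b\xi},\qquad \xi=V_s\,x\,V_s^{-1},\qquad V_s=\vf(p-s)\,e^{-\pi i(p-s)^2/2}.
\end{equation}
Since $V_s$ is a function of $p$, rule \eqref{shift} also holds with $\xi$ in place of $x$. The two summands of $\De(\se)$ are therefore
\[
\ka^{-1}\se_2\,\ka=e^{2\pi b(\xi_2-p_1/2)},\qquad \ka\,\se_1\ka^{-1}=e^{2\pi b(\xi_1+p_2/2)},
\]
and they again come from a canonical pair. Lemma~\ref{weyl} gives
\begin{gather}
\De(\se)=Ue^{2\pi bx_2}U^{-1},\qquad U=(V_{s_2}\ot V_{s_1})\,\vf\big(x_1-x_2+\tfrac{p_2+p_1}2\big)\,\ka^{-1},\label{U}\\
g(\De(\se))=\ka^{-1}g(\se_2)\,\ka^2\,g(\se_1)\,\ka^{-1}.\label{gDe}
\end{gather}
From \eqref{xi} we also get
\begin{equation}\label{Rfact}
R=\ka^{-1}W\vf(x_2-x_1)W^{-1}\ka^{-1},\qquad W=V_{s_2}\ot\Pi V_{s_1}\Pi .
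\end{equation}
In particular $V_s$, $U$, $R$, $A$ and $\De(A)$ are automorphisms of the Schwartz space.

Finally, put $\Sigma=P(\Pi\ot\Pi)$. It maps $\CP_{s_2}\ot\CP_{s_1}$ to $\CP_{s_1}\ot\CP_{s_2}$, and an operator written to its left is understood to act in the latter space. By \eqref{cop},
\begin{equation}\label{Sig}
\Sigma\,\De(\ff)=\De(\se)\,\Sigma,\qquad \Sigma\,\De(\tA)=\De(A)\,\Sigma .
\end{equation}

\subsection{Intertwining}
Let $\CW$ denote the entire functions, of one or several variables, that have Gaussian decay uniformly for bounded imaginary parts. Write $(\chi,\phi)=\int\bar\chi\,\phi$. The following elementary properties of the kernel are checked in Appendix~\ref{app}.

\begin{lem}\label{CG}
The map $C=C[s_3|s_2,s_1]$ has the following properties.

{\rm(i)} $C\,(p_2+p_1)=p\,C$.

{\rm(ii)} $C[s_3|s_1,s_2]\,\Sigma=\Pi\,C$.

{\rm(iii)} $(\se_{s_3}\chi,C\psi)=(\chi,C\De(\se)\psi)$ for all $\chi,\psi\in\CW$.
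\end{lem}

We need to pass from the generators to functions of them.

\begin{lem}\label{transfer}
$C\,\De(A)=A\,C$ on $\CS(\R^2)$, where $A$ acts in $\CP_{s_3}$.
\end{lem}

\begin{proof}
We first extend Lemma~\ref{CG}(iii) to all $\chi,\psi\in\CS$ such that $\se_{s_3}\chi$ and $\De(\se)\psi$ are defined and lie in $\CS$. The operator $\De(\se)$ is a sum of four exponentials $u_j$ of real affine forms in positions and momenta. By the last formula of Lemma~\ref{weyl}(i), used twice, each $u_j\psi$ is obtained from $\De(\se)\psi$ by operators preserving $\CS$. So $u_j\psi\in\CS$.

With $x=(x_2,x_1)$ and $p=(p_2,p_1)$, put $\psi_\epsilon=e^{-\epsilon x^2}e^{-\epsilon p^2}\psi\in\CW$. Then
\[
u_j\psi_\epsilon=e^{-\epsilon(x+ia_j)^2}e^{-\epsilon(p+ia_j')^2}u_j\psi
\]
for fixed real vectors $a_j,a_j'$. Hence $\psi_\epsilon\to\psi$ and $\De(\se)\psi_\epsilon\to\De(\se)\psi$ in $\CS$ as $\epsilon\downarrow0$. The same argument applies to $\chi$, and the extension follows.

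By \eqref{xi} and \eqref{U}, we may now take $\chi\in V_{s_3}C_c^\infty(\R)$ and $\psi\in UC_c^\infty(\R^2)$. This shows that the kernel of $V_{s_3}^{-1}CU$ is annihilated by $e^{2\pi bx_3}-e^{2\pi bx_2}$. It is then also annihilated by $\vf(x_3)-\vf(x_2)$, which is a smooth multiple of that function. Thus $C\,g(\De(\se))=g(\se_{s_3})\,C$.

Likewise, by Lemma~\ref{CG}(i), the kernel of $C$ in momentum space is annihilated by $k_3-k_2-k_1$, hence by $e^{\pi ik_3^2}-e^{\pi i(k_2+k_1)^2}$. Thus $C\,\De(\ga)=\ga\,C$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{twist}(i): the triple product}
Put $\delta_\pm=e^{\pi i(p\pm s)^2/2}$ and $\Gamma=e^{\pi ix^2}$. Then $\ga=e^{-\pi is^2}\delta_-\delta_+$ and $\Pi\delta_\pm\Pi=\delta_\mp$. By Lemma~\ref{weyl}(ii) and \eqref{shift},
\[
g(\se_s)=\vf\big(x-\tfrac{p-s}2\big)\,\vf\big(x+\tfrac{p-s}2\big)=\delta_-^{-1}\vf(x)\,\delta_-^2\,\vf(x)\,\delta_-^{-1}.
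\]
Therefore
\[
A=e^{-\pi is^2}\delta_-^{-1}\vf(x)\,\delta_-^2\,\vf(x)\,\delta_+,\qquad
\tA=e^{-\pi is^2}\delta_+^{-1}\vf(-x)\,\delta_+^2\,\vf(-x)\,\delta_- .
\]
In the product $A\tA A$, the factors $\vf(x)$ and $\vf(-x)$ meet twice. By \eqref{inv},
\begin{equation}\label{TM}
T=c^2e^{-3\pi is^2}\,\delta_-^{-1}\vf(x)\,M\,\vf(x)\,\delta_+,\qquad M=\delta_-^2\,\Gamma\,\delta_+^2\,\Gamma\,\delta_-^2 .
\end{equation}
In momentum space, $\Gamma^{\pm1}$ has the kernel $e^{\pm\pi i/4}e^{\mp\pi i(k-k')^2}$. So the kernel of $M$ is the Fresnel integral
\[
i\int_\R e^{\pi i[(k-s)^2-(k-l)^2+(l+s)^2-(l-k')^2+(k'-s)^2]}\,dl
=i\,e^{4\pi is^2}\,e^{-\pi i/4}e^{\pi i(k+k')^2},
\]
the bracket being equal to $-(l-k-k'-s)^2+(k+k')^2+4s^2$. This says that $M=ie^{4\pi is^2}\Gamma^{-1}\Pi$.

A third use of \eqref{inv} gives $\vf(x)\Gamma^{-1}\Pi\,\vf(x)=c\,\Pi$. Since $\delta_-^{-1}\Pi\delta_+=\Pi$, formula \eqref{TM} becomes $T=ic^3e^{\pi is^2}\Pi$. Finally, $ic^3=e^{\pi iQ^2/4}$. \qed

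\subsection{Proof of Theorem \ref{twist}(ii): its coproduct}
Since $\De(\ga)=\ga_2\ga_1\ka^2$, formulas \eqref{gDe} and \eqref{Sig} give
\[
\De(A)=\ka^{-1}A_2\,\ka^2A_1\,\ka,\qquad \De(\tA)=\ka^{-1}\tA_1\,\ka^2\tA_2\,\ka .
\]
Write $\lambda_j=e^{\pi ih_{s_j}}$. By part (i), $A_1\tA_1=\lambda_1\Pi_1A_1^{-1}$ and $\tA_2A_2=\lambda_2A_2^{-1}\Pi_2$. Using $\Pi_j\ka=\ka^{-1}\Pi_j$, we obtain
\[
\ka\,\De(T)\,\ka^{-1}=A_2\,\ka^2(A_1\tA_1)\,\ka^2(\tA_2A_2)\,\ka^2A_1=\lambda_2\lambda_1\,\Pi_1N\,\Pi_2,
\]
where
\[
N=A_2\,\ka^{-2}A_1^{-1}\ka^2A_2^{-1}\ka^{-2}A_1 .
\]
The two factors $\ga_2^{\pm1}$ in $N$ cancel. Consider the canonical pair $X=\xi_1-p_2$, $Y=\xi_2$. We have $\vf(X)=\ka^{-2}g(\se_1)\ka^2$ and $\vf(Y)=g(\se_2)$. The pentagon relation, Lemma~\ref{weyl}(iii), and rule \eqref{shift} now give
\begin{align*}
N&=\ga_1^{-1}\,\vf(Y)\vf(X)^{-1}\vf(Y)^{-1}\vf(X)\,\ga_1\,\ka^{-2}
=\ga_1^{-1}\,\vf(X+Y)^{-1}\,\ga_1\,\ka^{-2}\\
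&=\vf(\xi_2+\xi_1-p_2-p_1)^{-1}\,\ka^{-2}=\ka^{-2}\,g(\se_2\se_1)^{-1}.
\end{align*}
Hence $\Pi_1N\,\Pi_2=\ka^2g(\se_2\ff_1)^{-1}\Pi_2\Pi_1$. As $\Pi_2\Pi_1$ commutes with $\ka$,
\[
\De(T)=\lambda_2\lambda_1\,\ka\,g(\se_2\ff_1)^{-1}\ka\,\Pi_2\Pi_1=\lambda_2\lambda_1\,R^{-1}(\Pi\ot\Pi). \qed
\]

\subsection{Proof of Theorem \ref{main}: diagonalization}
Put $C=C[s_3|s_2,s_1]$ and $C'=C[s_3|s_1,s_2]$, so that $C=\Pi C'\Sigma$ by Lemma~\ref{CG}(ii). By Lemma~\ref{transfer}, both maps intertwine $\De(A)$ with $A$. Together with \eqref{Sig} this gives
\[
C\,\De(\tA)=\Pi\,C'\De(A)\,\Sigma=\Pi A\,C'\Sigma=\tA\,C .
\]
Hence $C\,\De(T)=T\,C$. By Theorem~\ref{twist}, this equation reads
\[
\lambda_2\lambda_1\,C\,R^{-1}(\Pi\ot\Pi)=\lambda_3\,\Pi\,C=\lambda_3\,C'P\,(\Pi\ot\Pi).
\]
Therefore $C'PR=\lambda_2\lambda_1\lambda_3^{-1}\,C$, which is \eqref{diag}. \qed

\subsection{Proof of the corollaries}
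For Corollary~\ref{inter}, work on the direct sum of the two tensor products. By \eqref{Sig} and Theorem~\ref{twist}(ii),
\[
(\De(A)\Sigma)^3=\De(T)\Sigma=\lambda_2\lambda_1B^{-1}.
\]
So $B$ commutes with $\De(A)\Sigma$. By \eqref{Rdef} it also commutes with $\Sigma$ and with $p_2+p_1$. It therefore commutes with $g(\De(\se))$ and with the conjugates $g(t\De(\se))$, $t>0$, of this operator under translations. The functions $g(t\,\cdot)$ separate the points of $\R_+$, because $\vf$ is not periodic. Hence $B$ commutes with $\De(\se)$, and by \eqref{Sig} with $\De(\ff)$.

For Corollary~\ref{strong}, note that $\vf$ depends holomorphically on $b$ for $\Re b>0$. Properties \eqref{fe}--\eqref{asy} persist locally uniformly in $b$, and the zeros and poles stay off $\R$. So \eqref{Rfact} is a holomorphic family of operators on $\CS(\R^2)$. In a narrow strip around $\R$, the functions $D$ of Appendix~\ref{app} still decay and have $0$ as their only pole. So the Clebsch--Gordan kernels form a holomorphic family of tempered distributions. Pair both sides of \eqref{diag} with Schwartz functions and apply the identity theorem. \qed

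\appendix
\section{The Clebsch--Gordan kernel}\label{app}

Put $w(z)=c^{1/2}e^{\pi iz^2/2}/\vf(z)$, the function $w_b$ of \cite{BT}, and
\[
D(\sigma;y)=\frac{w(y-\frac{iQ}2)}{w(y+\sigma)},\qquad\sigma\in\R .
\]
In the strip $-b<\Im y<Q/2$, the only singularity of $D$ is a simple pole at $y=0$, and $D$ decays exponentially as $\Re y\to\pm\infty$. By \eqref{fe}, $w(z+\hb)=2\cosh(\pi bz)\,w(z-\hb)$, and so
\begin{equation}\label{Dfe}
\sinh\pi b(y-\hb)\;D(\sigma;y-\hb)=i\cosh\pi b(y+\sigma)\;D(\sigma;y+\hb).
\end{equation}

The kernel of $C[s_3|s_2,s_1]$ is
\begin{equation}\label{kernel}
\mathcal K=e^{-\frac{\pi i}2(h_{s_3}-h_{s_2}-h_{s_1})}\,D(\sigma;y+i0)\,D(\sigma';y'+i0)\,D(\sigma'';y''+i0),
\end{equation}
where
\begin{align*}
y&=x_2-x_3+\tfrac12(s_2-s_3),&\sigma&=s_3+s_1-s_2,\\
y'&=x_3-x_1+\tfrac12(s_1-s_3),&\sigma'&=s_3+s_2-s_1,\\
y''&=y+y'+2s_3,&\sigma''&=-s_3-s_2-s_1 .
\end{align*}
This is the kernel of \cite{PT} and \cite[Appendix~A]{BT}, where it is written out for the target $\CP_{-s_3}$.

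We regard $\mathcal K$ as a function of $(y,y')$. It is holomorphic for small positive $\Im y$ and $\Im y'$, and is bounded there by a constant times $(\Im y\,\Im y'\,\Im y'')^{-1}$. Its boundary value \eqref{kernel} is therefore a tempered distribution. Against test functions in $\CW$, it is given by integration over the contour $\Im y=\Im y'=\eta$, for any small $\eta>0$.

\begin{proof}[Proof of Lemma \ref{CG}]
(i) The kernel depends only on differences of the $x_j$.

(ii) The substitution $s_1\leftrightarrow s_2$, $(x_3,x_2,x_1)\mapsto(-x_3,-x_1,-x_2)$ exchanges $(\sigma,y)$ with $(\sigma',y')$ and fixes $(\sigma'',y'')$.

(iii) On $\CW$ we have $K\psi(x)=\psi(x+\hb)$ and
\[
\se_s\psi(x)=e^{2\pi bx}\big[e^{-\pi b(s+ib/2)}\psi(x-\hb)+e^{\pi b(s+ib/2)}\psi(x+\hb)\big].
\]
The transposes of these difference operators are $K^{-1}$ and $\se_{-s}$. We must thus show that $\mathcal K$ is annihilated by
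\[
(\se_{s_3})_3-(\se_{-s_2})_2\,K_1^{-1}-K_2\,(\se_{-s_1})_1,
\]
where the outer subscripts indicate the variable. Put $\alpha=\pi b(y+\sigma)$ and $\beta=\pi b(y'+\sigma')$, so that $\alpha+\beta=\pi by''$. The six resulting terms combine in pairs, giving $2e^{\pi b(x_2+x_1+(s_1-s_2)/2)}$ times
\begin{multline}\label{three}
e^{-\alpha}\sinh\pi b(y'-\hb)\;\mathcal K(y+\hb,y'-\hb)
-e^{\beta}\sinh\pi b(y-\hb)\;\mathcal K(y-\hb,y'+\hb)\\
-\cosh\pi b(y''+\sigma''+\hb)\;\mathcal K(y+\hb,y'+\hb).
\end{multline}
By \eqref{Dfe}, this is a constant multiple of
\[
\big[e^{-\alpha}\cosh\beta-e^{\beta}\cosh\alpha+\sinh(\alpha+\beta)\big]\,D(\sigma;y+\hb)\,D(\sigma';y'+\hb)\,D(\sigma'';y''),
\]
and the bracket vanishes.

It remains to justify the transposition. It leaves each of the three terms of \eqref{three} on a shifted contour, which must be moved back to $\Im y=\Im y'=\eta$. During this motion the argument of every $D$ has imaginary part in $(-\frac b2,\,b+2\eta]$, and $b+2\eta<Q/2$ for small $\eta$. The only arguments that cross the real axis are $y'-\hb$ in the first term and $y-\hb$ in the second. In both cases the pole of $D$ is cancelled by the $\sinh$ in front, so no residues arise.
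\end{proof}

\end{document}
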